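\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\gs}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}

\title{\bf A shifting proof of the complete nontrivial-intersection theorem for vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Lv, Wang and Wen recently completed the classification of the largest nontrivial $t$-intersecting families of $k$-subspaces of $\mathbb F_q^n$, where $k\ge t+2$ and $n\ge 2k+1$. We give a short proof of their theorem, including the description of all extremal families. The main tool is a shifting operation for maximal $t$-intersecting families of subspaces. The proof is uniform in $q$, and no small parameters have to be checked separately.
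\end{abstract}

\section{Introduction}

A family of sets is \emph{$t$-intersecting} if every two of its members share at least $t$ elements. Erd\H{o}s, Ko and Rado \cite{EKR} showed that, on a large ground set, the largest such families of $k$-sets are obtained by fixing $t$ elements. When families with $t$ common elements are excluded, the maximum was found by Hilton and Milner \cite{HM} for $t=1$, by Frankl \cite{F78} for large ground sets, and by Ahlswede and Khachatrian \cite{AK} in general. A basic tool in this theory is the shifting operation of \cite{EKR}; see the survey \cite{F87}.

We consider the same question for subspaces. Throughout, $V$ is a vector space of dimension $n$ over $\mathbb F_q$. The set of its $k$-subspaces is denoted by $\gs Vk$, and the size of this set by $\gs nk$. A \emph{point} is a $1$-subspace, and two subspaces \emph{meet} if they share a point. We call $\cF\subseteq\gs Vk$ \emph{$t$-intersecting} if $\dim(F\cap G)\ge t$ whenever $F,G\in\cF$, and \emph{nontrivial} if moreover $\dim\bigcap_{F\in\cF}F<t$. Two families are \emph{cross-intersecting} if each member of one meets each member of the other.

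The following two forms of the Erd\H{o}s--Ko--Rado theorem are the only results that we use without proof. Part (i) is due to Hsieh \cite{Hsieh} and to Frankl and Wilson \cite{FW}. Part (ii) is due to Tokushige \cite{Tok}; see also \cite[Theorem 1.1]{ST}.

\begin{Theorem}[\cite{Hsieh,FW,Tok,ST}]\label{ekr}
Let $W$ be an $m$-dimensional vector space over $\mathbb F_q$, and let $\ell\ge s\ge1$.
\begin{itemize}
\item[\normalfont(i)] If $m\ge2\ell$ and $\cP\subseteq\gs W\ell$ is $s$-intersecting, then $|\cP|\le\gs{m-s}{\ell-s}$.
\item[\normalfont(ii)] If $m\ge2\ell+1$ and $\cP,\cQ\subseteq\gs W\ell$ are cross-intersecting, then $|\cP||\cQ|\le\gs{m-1}{\ell-1}^2$. In the case of equality, $\cP=\cQ$ is the family of all $\ell$-subspaces through some point.
\end{itemize}
\end{Theorem}

The study of nontrivial families in the range $k\ge t+2$, $n\ge2k+1$ has proceeded in several stages. For $t=1$, Blokhuis et al.\ \cite{Blok} solved the problem unless $(n,q)=(2k+1,2)$, and Wang, Xu and Zhang \cite{WXZ} removed this exception. For general $t$, it was solved under stronger hypotheses by Cao, Lv, Wang and Zhou \cite{CLWZ} and by D'haeseleer \cite{Dh}, and then for all $(n,q)\ne(2k+1,2)$ in \cite{WXY,WY}. Finally, Liu, Lv, Wang and Wen \cite{LLWW} gave a proof for the whole range. They combine $t$-covers with the peeling procedure of Kupavskii and Zakharov \cite{KZ}, which Ihringer and Kupavskii \cite{IK} had adapted to subspaces. Their argument branches according to the step at which peeling stops, and it needs a long series of estimates, with separate calculations for several small parameters when $q=2$.

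The purpose of this paper is to give a simpler proof of their theorem. Two constructions appear in it. For $Z\in\gs V{t+2}$, $M\in\gs V{k+1}$ and $X\in\gs Mt$, put
\begin{align*}
\cA(Z)&=\left\{F\in\gs Vk:\dim(F\cap Z)\ge t+1\right\},\\
\cH(X,M)&=\left\{F\in\gs Vk:X\subseteq F,\ \dim(F\cap M)\ge t+1\right\}\cup\gs Mk.
\end{align*}
Both families are $t$-intersecting. They are nontrivial because each contains all hyperplanes of some $(k+1)$-subspace.

\begin{Theorem}[\cite{LLWW}]\label{main}
Let $t\ge1$, $k\ge t+2$ and $n\ge2k+1$, and let $\cF$ have maximum size among the nontrivial $t$-intersecting subfamilies of $\gs Vk$.
\begin{itemize}
\item[\normalfont(i)] If $k\ge2t+2$, then $\cF$ is of the form $\cH(X,M)$.
\item[\normalfont(ii)] If $k\le2t+1$, then $\cF$ is of the form $\cA(Z)$, except that for $(k,t)=(3,1)$ it may also be of the form $\cH(X,M)$.
\end{itemize}
\end{Theorem}

Our starting point is that the members of a \emph{maximal} $t$-intersecting family lying in a given $(k+1)$-subspace are exactly its hyperplanes through a fixed kernel. By projecting these kernels, we obtain a shifting operation which keeps both the size and the $t$-intersection property. After shifting, one inequality shows that a largest nontrivial family has a $t$-cover of dimension $t+1$. In the quotient by that cover, the theorem becomes a short calculation with cross-intersecting families.

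Several ideas come from earlier work. The plan of shifting while protecting nontriviality is that of Frankl and F\"uredi \cite{FF}, and our use of the shifted family imitates a standard argument for sets \cite{F87}. Shifting of subspaces was already proposed by Deza and Frankl \cite{DF}; see \cite{CP} for the difficulties it ran into. Our operation is suggested by the limits of linear maps which Bulavka, Gandini and Woodroofe \cite[Section 3]{BGW} apply to spaces of exterior forms. Those limits preserve the dimension of a space of forms, whereas here the number of subspaces has to be preserved. The use of covering numbers in this problem follows \cite{Blok,CLWZ}. Finally, the cross-intersection problem to which we are led is a vector space counterpart of one solved for sets by Shi, Frankl and Qian \cite{SFQ}.

Section \ref{s2} defines the shifting operation and establishes its properties. Section \ref{s3} deduces Theorem \ref{main}. The two numerical lemmas used there are proved in Appendix \ref{app}.

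\section{$t$-covers and shifting procedure}\label{s2}

From now on $t\ge1$, $k\ge t+2$ and $n\ge2k+1$. We write
\[
r=k-t\ge2,\qquad [m]=\gs m1=1+q+\dots+q^{m-1},\qquad \cF[S]=\{F\in\cF:S\subseteq F\}.
\]
If $K$ is a subspace of $U$ and $P$ is a point of $U$ outside $K$, then
\begin{equation}\label{count}
\text{exactly $q^{\dim U-\dim K-1}$ hyperplanes of $U$ contain $K$ but not $P$.}
\end{equation}

A \emph{$t$-cover} of a non-empty $t$-intersecting family $\cF\subseteq\gs Vk$ is a subspace $T$ with $\dim(T\cap F)\ge t$ for every $F\in\cF$. The least dimension of a $t$-cover is denoted by $\tau_t(\cF)$. Thus $\cF$ is nontrivial exactly when $\tau_t(\cF)\ge t+1$. If $\cF$ is \emph{maximal}, that is, contained in no larger $t$-intersecting subfamily of $\gs Vk$, then every $k$-dimensional $t$-cover of $\cF$ belongs to $\cF$. We call a nontrivial $t$-intersecting family of maximum size \emph{extremal}. Adding a member cannot destroy nontriviality, so extremal families are maximal.

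Let $\cF\subseteq\gs Vk$ be a maximal $t$-intersecting family. If $U\in\gs V{k+1}$ contains a member of $\cF$, define its \emph{kernel} by
\[
K(U)=\bigcap\{F\in\cF:F\subseteq U\}.
\]

\begin{Lemma}\label{kernel}
Suppose that $U\in\gs V{k+1}$ contains a member of $\cF$.
\begin{itemize}
\item[\normalfont(i)] For every $G\in\cF$, either $\dim(G\cap U)\ge t+1$, or $G\cap U$ is a $t$-subspace of $K(U)$.
\item[\normalfont(ii)] A hyperplane of $U$ belongs to $\cF$ if and only if it contains $K(U)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Suppose $\dim(G\cap U)\le t$. For every member $F\subseteq U$ we have $\dim(G\cap F)\ge t$, so $G\cap U=G\cap F$ is a $t$-subspace of $F$.

(ii) By (i), a hyperplane of $U$ containing $K(U)$ is a $t$-cover of $\cF$, and hence a member. The converse is clear.
\end{proof}

Fix a point $P$ and a hyperplane $H$ with $V=P\oplus H$, and let $\pi:V\to H$ be the projection along $P$. Set
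\[
\cU_P=\{F+P:F\in\cF,\ P\nsubseteq F\}\subseteq\gs V{k+1}.
\]
For $U\in\cU_P$ we have $P\subseteq U$ and $P\nsubseteq K(U)$. Hence $\pi(K(U))$ is a subspace of $U$ which avoids $P$ and has the same dimension as $K(U)$. The \emph{$(P,H)$-shift} of $\cF$ is the family
\[
\cF'=\cF[P]\cup\bigcup_{U\in\cU_P}\left\{F'\in\gs Uk:\pi(K(U))\subseteq F',\ P\nsubseteq F'\right\}.
\]
We keep this notation in the next three lemmas, where kernels always refer to $\cF$.

\begin{Lemma}\label{shift}
The shift $\cF'$ has the following properties.
\begin{itemize}
\item[\normalfont(i)] There is a bijection $F\mapsto F'$ from $\cF$ to $\cF'$ with $F'+P=F+P$. In particular, $\dim(F'\cap Y)=\dim(F\cap Y)$ for every subspace $Y$ containing $P$.
\item[\normalfont(ii)] $\cF'$ is $t$-intersecting.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Fix the members of $\cF[P]=\cF'[P]$. For $U\in\cU_P$, Lemma \ref{kernel} (ii) and \eqref{count} show that $\cF$ and $\cF'$ both have exactly $q^{k-\dim K(U)}$ members whose sum with $P$ is $U$. Match these arbitrarily. If $P\subseteq Y$, then $F'+Y=F+Y$, which gives the last assertion.

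(ii) Let $F_1,F_2\in\cF$ and $U_i=F_i+P$. If both members contain $P$, then $F_i'=F_i$ and there is nothing to prove. Otherwise $U_1\cap U_2$ contains $(F_1\cap F_2)\oplus P$, so $\dim(U_1\cap U_2)\ge t+1$. Now $F_i'$ equals $U_i$ if $P\subseteq F_i$, and is a hyperplane of $U_i$ if not. Therefore $\dim(F_1'\cap F_2')\ge t$, except possibly when neither $F_i$ contains $P$ and $\dim(U_1\cap U_2)=t+1$.

In that case $F_1\cap U_2$ is a subspace of $U_1\cap U_2$ avoiding $P$, so its dimension is at most $t$. Lemma \ref{kernel} (i) gives $F_1\cap F_2\subseteq K(U_2)$, and by symmetry $F_1\cap F_2\subseteq K(U_1)$. Hence $\pi(F_1\cap F_2)\subseteq F_1'\cap F_2'$. Since $\pi$ is injective on $F_1$, we again have $\dim(F_1'\cap F_2')\ge t$.
\end{proof}

To measure the effect of a shift, define for a subspace $Y$ the weight
\[
w_Y(\cF)=\sum_{F\in\cF}\dim(F\cap Y).
\]
By Lemma \ref{shift} (i), we have $w_Y(\cF')=w_Y(\cF)$ if $P\subseteq Y$.

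\begin{Lemma}\label{weight}
If $Y\subseteq H$, then $w_Y(\cF')\ge w_Y(\cF)$. The inequality is strict if $P\subseteq K(U)+(U\cap Y)$ for some $U\in\cU_P$.
\end{Lemma}

\begin{proof}
Fix $U\in\cU_P$ and put $L=K(U)+(U\cap Y)$. A hyperplane of $U$ intersects $Y$ in dimension $\dim(U\cap Y)$ if it contains $U\cap Y$, and in dimension one less otherwise. So, among the members whose sum with $P$ is $U$, it suffices to count those containing $U\cap Y$.

In $\cF$ these are the hyperplanes of $U$ that contain $L$ and avoid $P$. In $\cF'$ they are those that contain $\pi(K(U))+(U\cap Y)=\pi(L)$ and avoid $P$. If $P\nsubseteq L$, then $\dim\pi(L)=\dim L$, and the two numbers agree by \eqref{count}. If $P\subseteq L$, then the first number is zero and the second is positive.
\end{proof}

We show next that shifting an extremal family cannot produce a small $t$-cover if there was none before.

\begin{Lemma}\label{cover}
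If $\cF$ is extremal and $\tau_t(\cF)\ge t+2$, then $\cF'$ is extremal and $\tau_t(\cF')\ge t+2$.
\end{Lemma}

\begin{proof}
By Lemma \ref{shift} (i), the families $\cF$ and $\cF'$ have the same $t$-covers through $P$. Thus no $(t+1)$-subspace through $P$ is a $t$-cover of $\cF'$. In particular $\cF'$ is nontrivial. By Lemma \ref{shift} it is extremal, and hence maximal.

Suppose that $C\in\gs V{t+1}$ is a $t$-cover of $\cF'$. Then $P\nsubseteq C$, so $Z=C+P$ has dimension $t+2$. For every $G\in\cF$,
\begin{equation}\label{near}
\dim(G+Z)=\dim(G'+C+P)\le k+2=\dim Z+r.
\end{equation}
There are $q^{t+1}$ hyperplanes $T$ of $Z$ avoiding $P$. None is a $t$-cover of $\cF$, so for each of them we may choose $G_T\in\cF$ with $\dim(G_T\cap T)<t$. Let $\cB$ be the set of $(t+3)$-subspaces $B$ such that $Z\subseteq B\subseteq G_T+Z$ for some $T$. By \eqref{near},
\[
|\cB|\le q^{t+1}[r]<[k+1]\le[n-k].
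\]

We claim that some $(k+1)$-subspace $U\supseteq Z$ contains no member of $\cB$. This is the bound of Bose and Burton \cite{BB}, and the proof is greedy. If $S\supseteq Z$ has dimension at most $k$ and contains no member of $\cB$, then $S$ has at least $[n-k]$ extensions by one dimension, and each $B\in\cB$ lies in only one of them, namely $S+B$. Starting from $S=Z$, we therefore reach the required $U$. It satisfies $U\cap(G_T+Z)=Z$ for every $T$.

Some hyperplane of $U$ contains $C$ and avoids $P$, and it belongs to $\cF'$ by maximality. By Lemma \ref{shift} (i), there is $F\in\cF$ with $U=F\oplus P$. Then $T=F\cap Z$ is a hyperplane of $Z$ avoiding $P$. As $F\cap G_T\subseteq U\cap G_T\subseteq Z$, we obtain $F\cap G_T=T\cap G_T$. This subspace has dimension less than $t$, a contradiction.
\end{proof}

The outcome of this section is the following statement.

\begin{Proposition}\label{stable}
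Suppose that some extremal family has $\tau_t\ge t+2$. Let $X\subseteq C$ be subspaces of dimensions $t$ and $t+1$. Then there is an extremal family $\cF$ with $\tau_t(\cF)\ge t+2$ and the following property. If $Y\in\{X,C\}$, if $G\in\cF$ satisfies $\dim(G\cap Y)<t$, and if $Q$ is a point of $Y$ outside $G$, then
\begin{equation}\label{gain}
\dim\bigl(F\cap(G+Q)\bigr)\ge t+1\quad\text{for all }F\in\cF.
\end{equation}
\end{Proposition}

\begin{proof}
Among the extremal families with $\tau_t\ge t+2$, choose $\cF$ to maximize $w_X(\cF)+w_C(\cF)$. Let $Y,G,Q$ be as in the statement, and put $U=G+Q$. It suffices to prove $K(U)\subseteq Y$. Indeed, $K(U)\subseteq G\cap Y$ then has dimension less than $t$, and \eqref{gain} follows from Lemma \ref{kernel} (i).

Suppose that $v\in K(U)\setminus Y$. Write $Q=\langle u\rangle$ and put $P=\langle u+v\rangle$. Then $P$ lies in $K(U)+(U\cap Y)$, but neither in $G$ nor in $Y$. In particular $U=G+P\in\cU_P$. Choose a complement $H$ of $P$ containing the largest member of $\{X,C\}$ that avoids $P$. Then $Y\subseteq H$, and each of $X$ and $C$ either contains $P$ or lies in $H$. By Lemmas \ref{shift} (i) and \ref{weight}, the $(P,H)$-shift decreases neither weight and strictly increases $w_Y$. In view of Lemma \ref{cover}, this contradicts the choice of $\cF$.
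\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

We begin by computing the sizes $a=|\cA(Z)|$ and $h=|\cH(X,M)|$. Put
\[
c=q[t]=[t+1]-1,\qquad d=\gs{n-t-2}{r-1}.
\]
In a space of dimension $n-t-1$, the number of $r$-subspaces through a given point is $d$. Let $b$ be the number of $r$-subspaces of such a space that meet a given $r$-subspace.

Fix $C\in\gs V{t+1}$. A $k$-subspace $F$ with $\dim(F\cap C)\ge t$ either contains $C$, or has a \emph{type}
\[
\bigl(F\cap C,\ (F+C)/C\bigr)\in\gs Ct\times\gs{V/C}{r}.
\]
By \eqref{count}, each such pair is the type of exactly $q^r$ subspaces. If $C\subseteq Z$, then $\cA(Z)$ consists of the $k$-subspaces containing $C$ and those of any type $(X',B)$ with $Z/C\subseteq B$. If $X\subseteq C\subseteq M$, then $\cH(X,M)$ consists of the $k$-subspaces containing $C$, those of type $(X,B)$ with $B$ meeting $M/C$, and those of type $(X',M/C)$ with $X'\ne X$. Since $C$ has $c+1$ hyperplanes,
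\begin{equation}\label{sizes}
a=\gs{n-t-1}{r-1}+q^r(c+1)d,\qquad h=\gs{n-t-1}{r-1}+q^r(b+c).
\end{equation}
An extremal family $\cF$ has at least $\max\{a,h\}$ members. We distinguish two cases according to $\tau=\tau_t(\cF)$.

\subsection{$\tau\ge t+2$}

Here we pass to a shifted family, and count separately the members that contain a fixed $t$-subspace and those that do not.

\begin{Lemma}\label{large}
No extremal family has $\tau\ge t+2$.
\end{Lemma}

\begin{proof}
Suppose otherwise, and take $X\subseteq C$ and $\cF$ as in Proposition \ref{stable}.

We first bound $|\cF\setminus\cF[X]|$. Write $X=Q_1\oplus\dots\oplus Q_t$ with points $Q_j$, and put $V_0=0$ and $V_j=Q_1+\dots+Q_j$. Then $\cF\setminus\cF[X]$ is the union of the families $\cF_j=\cF[V_{j-1}]\setminus\cF[V_j]$ for $1\le j\le t$. Let $F,G\in\cF_j$. Applying \eqref{gain} with $Y=X$ and $Q=Q_j$, and using $Q_j\nsubseteq F$, we get
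\[
\dim\bigl((F+Q_j)\cap(G+Q_j)\bigr)\ge t+2.
\]
Thus $\{(F+Q_j)/V_j:F\in\cF_j\}$ is a $(t+2-j)$-intersecting family of $(k+1-j)$-subspaces of $V/V_j$. Since $n-j\ge2(k+1-j)$, Theorem \ref{ekr} (i) shows that it has at most $\gs{n-t-2}{r-1}=d$ members. By \eqref{count}, each of them arises from at most $q^{k+1-j}$ members of $\cF_j$. Hence
\begin{equation}\label{outside}
|\cF\setminus\cF[X]|\le\sum_{j=1}^tq^{k+1-j}d=q^rcd.
\end{equation}

We now bound $|\cF[X]|$. As $C$ is not a $t$-cover, some $G\in\cF$ has $\dim(G\cap C)<t$. Choose a point $P_1$ of $X$ outside $G$, and then a point $P_2$ of $C$ outside $G+P_1$. The subspace $N=G\oplus P_1\oplus P_2$ has dimension $k+2$, so it contains an $(r+2)$-subspace $A$ with $A\cap X=0$.

Let $F\in\cF[X]$. By \eqref{gain} with $Y=C$, we have $\dim(F\cap(G+P_2))\ge t+1$. Since $F$ also contains $P_1$, it follows that $\dim(F\cap N)\ge t+2$, and therefore $\dim(F\cap A)\ge2$. So $F$ contains $X\oplus L$ for some $L\in\gs A2$. Together with \eqref{outside}, this gives
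\begin{equation}\label{defg}
|\cF|\le g:=\gs{r+2}{2}\gs{n-t-2}{r-2}+q^rcd.
\end{equation}
But $g<\max\{a,h\}$ by Lemma \ref{compare}, a contradiction.
\end{proof}

\subsection{$\tau=t+1$}

No shifting is used in this case, so the argument identifies the given family itself.

\begin{Lemma}\label{small}
An extremal family $\cF$ with $\tau=t+1$ is of the form $\cA(Z)$ or $\cH(X,M)$.
\end{Lemma}

\begin{proof}
Let $C$ be a $t$-cover of dimension $t+1$, with hyperplanes $X_0,\dots,X_c$. Let $\cP_i\subseteq\gs{V/C}r$ consist of those $B$ for which $\cF$ has a member of type $(X_i,B)$. Put $p_i=|\cP_i|$, and choose the numbering so that $p_0\ge p_1\ge\dots\ge p_c$. Then $p_1\ge1$, since otherwise every member of $\cF$ would contain $X_0$. We have $|\cF|\le\gs{n-t-1}{r-1}+q^r\sum_ip_i$, so \eqref{sizes} yields
\begin{equation}\label{sum}
\max\{(c+1)d,\ b+c\}\le\sum_{i=0}^cp_i\le p_0+cp_1.
\end{equation}

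If $F,G\in\cF$ intersect $C$ in distinct hyperplanes, then $\dim(F\cap G\cap C)=t-1$, and so $F\cap G\nsubseteq C$. Hence $\cP_0,\dots,\cP_c$ are pairwise cross-intersecting. As $\dim(V/C)=n-t-1\ge2r+1$, Theorem \ref{ekr} (ii) gives $p_0p_1\le d^2$.

Suppose first that $\cP_1\cup\dots\cup\cP_c$ has a single member $M/C$. Every member of $\cP_0$ meets $M/C$, so $\cF\subseteq\cH(X_0,M)$. Equality holds because $\cF$ is maximal.

Suppose now that this union has two distinct members. Every member of $\cP_0$ meets both, so $p_0<b-d$ by Lemma \ref{meet} (i). Then \eqref{sum} gives $cp_1>d$, whence $p_0\le d^2/p_1<cd$. If $p_0>d$, then
\[
p_0+cp_1\le p_0+\frac{cd^2}{p_0}=(c+1)d-\frac{(p_0-d)(cd-p_0)}{p_0}<(c+1)d,
\]
contrary to \eqref{sum}. So $p_0\le d$, and \eqref{sum} forces $p_i=d$ for every $i$. By the equality case of Theorem \ref{ekr} (ii), all the $\cP_i$ coincide with the family of $r$-subspaces through one point $Z/C$. Thus $\cF\subseteq\cA(Z)$, and again equality holds by maximality.
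\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{main}}}]
By Lemmas \ref{large} and \ref{small}, every extremal family is of the form $\cA(Z)$ or $\cH(X,M)$. Lemma \ref{compare} decides which of the two is larger, and shows that they have the same size only for $(k,t)=(3,1)$.
\end{proof}

\appendix
\section{Technical estimates}\label{app}

We keep the notation of Section \ref{s3}. We shall use the elementary bounds $[i]<q^i$ and $[i]/[j]<q^{i-j}$ for $1\le i<j$.

\begin{Lemma}\label{meet}
Let $B$ and $B'$ be distinct $r$-subspaces of a space $W$ of dimension $n-t-1$.
\begin{itemize}
\item[\normalfont(i)] Fewer than $b-d$ members of $\gs Wr$ meet both $B$ and $B'$.
\item[\normalfont(ii)] We have $([r]-q^{r-t-1})d<b\le[r](d-1)+1$, with equality on the right if and only if $r=2$.
\end{itemize}
\end{Lemma}

\begin{proof}
Each point of $W$ lies in $d$ members of $\gs Wr$. The number of members through a given $2$-subspace is
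\[
\frac{[r-1]}{[n-t-2]}\,d<q^{k+1-n}d\le q^{-k}d.
\]

(i) The subspace $B$ has at least $q^{r-1}\ge2$ points outside $B'$. Let $P_1,P_2$ be two of them. An $r$-subspace through $P_1$ that contains $P_2$ or meets $B'$ contains a $2$-subspace $P_1+P$, where $P=P_2$ or $P$ is a point of $B'$. There are at most $[r]+1\le q^r$ such $2$-subspaces. So more than $(1-q^{-t})d\ge d/2$ members of $\gs Wr$ contain $P_1$, avoid $P_2$ and do not meet $B'$. Interchanging $P_1$ and $P_2$ and adding, we find more than $d$ members that meet $B$ but not $B'$.

(ii) A point $P$ of $B$ lies in $[r-1]<q^{r-1}$ of the $2$-subspaces of $B$. Hence more than $(1-q^{-t-1})d$ members of $\gs Wr$ intersect $B$ precisely in $P$. Summing over the $[r]<q^r$ points of $B$ gives the lower bound.

There are $[r]d$ pairs consisting of a point of $B$ and an $r$-subspace through it. The subspace $B$ occurs in $[r]$ of them, and each of the other $b-1$ subspaces meeting $B$ occurs in at least one. This is the upper bound. Equality means that no other $r$-subspace shares two points with $B$, which happens exactly when $r=2$.
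\end{proof}

The comparison of $a$ with $h$ in the next lemma is known \cite{CLWZ}; it comes out of the calculation needed for the number $g$ defined in \eqref{defg}.

\begin{Lemma}\label{compare}
The numbers $a$, $h$ and $g$ compare as follows.
\begin{itemize}
\item[\normalfont(i)] If $k\ge2t+2$, then $h>g$ and $h>a$.
\item[\normalfont(ii)] If $k\le2t+1$, then $a>g$ and $a\ge h$. Moreover, $a=h$ if and only if $(k,t)=(3,1)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Since $q^3\le(q^2-1)^2$ and $n-k\ge k+1$, we have
\[
\gs{r+2}2<\frac{(q+1)q^{2r+3}}{(q^2-1)^2}\le(q+1)q^{2r},\qquad
\gs{n-t-2}{r-2}=\frac{[r-1]}{[n-k]}\,d<q^{-t-2}d.
\]
Therefore
\begin{equation}\label{gbound}
g<q^r(c+y)d,\qquad\text{where }y=q^{r-t-1}+q^{r-t-2}.
\end{equation}

(i) Here $r\ge t+2$ and $[r]-c=1+(q^{t+1}+\dots+q^{r-1})$. The largest term of this sum is $q^{r-1}\ge2q^{r-t-1}$. The second largest is $1$ if $r=t+2$ and $q^{r-2}$ otherwise, so it is at least $q^{r-t-2}$. Hence $[r]-q^{r-t-1}\ge c+y$, and Lemma \ref{meet} (ii) gives $b>(c+y)d$. As $y>1$, both assertions follow from \eqref{sizes} and \eqref{gbound}.

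(ii) Here $r\le t+1$, so $y\le1+1/q$. Since $\gs{n-t-1}{r-1}=\gs{n-t-2}{r-2}+q^{r-1}d$, we obtain from \eqref{gbound} and \eqref{sizes} that
\[
g<q^{r-1}d+q^r(c+1)d<a.
\]
Finally, Lemma \ref{meet} (ii) yields
\[
b+c\le[r](d-1)+[t+1]\le[t+1]d=(c+1)d,
\]
that is, $h\le a$. Since $d>1$, equality holds throughout if and only if $r=2$ and $r=t+1$, which means $(k,t)=(3,1)$.
\end{proof}

\end{document}
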